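# If the least inaccessible cardinal is measurable, then projective determinacy holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayut and Karagila showed in ZF that if the least inaccessible cardinal is the least measurable cardinal, then there is an inner model with $o(\kappa)\ge2$. Gitik, Hayut and Karagila raised this bound to $o(\kappa)\ge\kappa+1$. We show that the hypothesis implies projective determinacy and gives inner models with $n$ Woodin cardinals for every $n$. We also show that forcing the least inaccessible to become a singular cardinal has the consistency strength of exactly one Woodin cardinal.

## 1. Introduction

In ZF, an uncountable cardinal $\kappa$ is called

- *measurable* if it carries a nonprincipal $\kappa$-complete ultrafilter;
- *inaccessible* if every function from an element of $V_\kappa$ into $\kappa$ is bounded;
- *strongly regular* if every function $\mathcal P(\alpha)\to\kappa$ with $\alpha<\kappa$ is bounded;
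- *non-Mahlo* if some club in $\kappa$ contains no regular cardinal.

Inaccessible cardinals are strongly regular, and strongly regular cardinals are regular limit cardinals.

**Previous results.** Hayut and Karagila [HK] showed from one measurable cardinal that the least measurable can be the least Mahlo cardinal. They also showed that if it is the least inaccessible, then some inner model has $o(\kappa)\ge2$.

Gitik, Hayut and Karagila [GHK] proved this last configuration consistent from a $\kappa^{++}$-supercompact cardinal. They also showed that a non-Mahlo inaccessible measurable cardinal gives an inner model with $o(\kappa)\ge\kappa+1$. This is the best previous lower bound I know of, and it is the one quoted in the 2026 paper [MRT].

Weaker forms of inaccessibility have been obtained from determinacy. From AD, Apter [Ap] made the least measurable the least regular limit cardinal. From $\mathrm{AD}_{\mathbb R}$ + "$\Theta$ is measurable", Mohammadpour, Rajala and Thei [MRT] obtained a strongly regular measurable cardinal that is the least uncountable regular cardinal.

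**New results.**

**Theorem A (ZF).** *Let $\kappa$ be a measurable, non-Mahlo limit cardinal.*

1. *There is an inner model with a Woodin cardinal.*
2. *If $\kappa$ is strongly regular, then projective determinacy (PD) holds, and for every $n<\omega$ there is an inner model with $n$ Woodin cardinals.*

*In particular, the conclusion of (2) holds if the least inaccessible is measurable. The conclusion of (1) holds if the least uncountable regular limit cardinal is measurable.*

No normal measure and no form of dependent choice is assumed.

**Theorem B (ZFC).** *If a set forcing turns a non-Mahlo weakly inaccessible cardinal into a singular cardinal, then there is an inner model with a Woodin cardinal. The statement "some set forcing turns the least inaccessible into a singular cardinal" is equiconsistent with a Woodin cardinal.*

**Corollary C (ZFC).** *Let $\kappa$ be inaccessible and let $\mathbb Q$ shoot a club through the singular ordinals below $\kappa$. If the filter of dense open subsets of $\mathbb Q$ extends to a $\kappa$-complete ultrafilter, then there is an inner model with a Woodin cardinal.*

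For the hypothesis of Corollary C, Benhamou, Gitik and Hayut [BGH] had obtained the lower bound $o(\kappa)\ge\kappa^++1$. I do not determine the exact strength of the hypotheses of Theorem A.

**Method.** Let $C$ be a club of singular cardinals. Take the least limit point $\alpha$ of $C$ that is regular in a small model built from the core model $K$ and $C\cap\alpha$. Since $\alpha$ is really singular and $K$ computes $\alpha^+$, there is a sequence $\langle\gamma_i\rangle$ diagonalizing the clubs of that model. The main step (Theorem 4) shows that the canonical functions of $K$ are cofinal in $\prod_i\gamma_i^{+K}$. It follows that the defining property of $\alpha$ reflects to some $\gamma_i$, a contradiction.

The passage to HOD by Vopěnka's theorem is as in [HK]. Lemmas 2 and 3 adapt techniques from the square constructions of Jensen and of Schimmerling and Zeman [SZ]. Gitik, Schindler and Shelah [GSS] obtain related cofinal families from $K$ by the covering argument.

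## 2. Cited results

Sections 2–5 take place in ZFC.

### Fine structure

We use Jensen-indexed premice and their fine structure as in [Ze, SZ]. Premice are built over a set of ordinals $x$, possibly empty. Hulls contain $x$ and $\sup x+1$, and all critical points and cardinals under discussion are above $\sup x$.

We write $K|\beta$ for the level of $K$ of height $\beta$. For a level $M$ we use the following notation.

- $\rho_k(M)$ is the $k$-th projectum and $p(M)$ is the standard parameter.
- $p_{k+1}(M)=p(M)\cap[\rho_{k+1}(M),\rho_k(M))$.
- $M^k$ is the $k$-th standard reduct, an amenable structure of height $\rho_k(M)$.
- $M^k|\eta$ is its truncation at stage $\eta$ of the $S$-hierarchy.

$\operatorname{Hull}(S,X)$ is the $\Sigma_1$ Skolem hull of $X$ in $S$.

Suppose $M$ is active, with top extender $F$ and critical point $\mu$. The ultrapower map $j$ of $F$ maps $M|\mu^{+M}$ elementarily and cofinally into $M$ without its top predicate. The ordinal $j(\mu)$ is the largest cardinal of $M$, and it is inaccessible in $M$.

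A *fine model* is a premouse $K\models\mathrm{ZFC}$ with the following three properties.

**(K1)** Every level is sound and solid.

**(K2)** If $M$ is an active level, with $\mu,j$ as above, then $j(\mu)$ is not a cardinal of $K$. Moreover, for each $\beta\in(\mu,j(\mu))$ there are $f:\mu\to\mu$ in $M$ and $c<\beta$ with $j(f)(c)\ge\beta$.

The second clause says that $M$ has type A, so its initial segment condition is vacuous. All active premice below have type A.

**(K3)** Let $M$ be a level and $\bar M$ a premouse. Let $\sigma:\bar M\to M$ be a cardinal preserving, $\Sigma_0^{(k)}$-preserving map in $K$. Suppose that $\gamma$ is a limit cardinal of $K$, that $\rho_{k+1}(\bar M)=\gamma<\rho_k(\bar M)$, and that $\sigma\restriction\gamma=\mathrm{id}$. Then $\bar M$ is solid and $p(\bar M)$ is universal. If $\bar M$ is sound, then it is a level of $K$.

These properties are internal to $K$, so they persist to generic extensions of $V$.

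Every iterable $n$-small premouse satisfying ZFC is a fine model. Indeed, a failure of (K2) would make $\mu$ superstrong in $K$ or in $M|j(\mu)$. Property (K3) is a case of the Condensation Lemma ([SZ, §1]; [Ze, Theorem 9.3.2]), whose other alternatives are excluded as follows. The level $M$ is its own core. The alternative in which $\bar M$ is an ultrapower of a level makes $\bar M$ unsound. Finally, $\bar M$ is not a proper level of $\operatorname{Ult}(M,E_\nu)$ with $\nu=\operatorname{crit}\sigma$, because then $\nu>\gamma$ would be a cardinal there, while $\bar M$ projects to $\gamma$.

We also use downward extension of embeddings and preservation of solidity witnesses [Ze, Chapters 1 and 9], in the following forms.

**(F1)** Let $M$ be a level, let $\eta\le\rho_k(M)$ be a limit ordinal, and let $Z\prec_{\Sigma_1}M^k|\eta$. The inverse of the transitive collapse of $Z$ extends canonically to a $\Sigma_0^{(k)}$-preserving map $\sigma:\bar M\to M$. Its range is generated from $Z$ and $p(M)\setminus\rho_k(M)$ by the Skolem functions of $M^0,\dots,M^{k-1}$. The collapse of $Z$ is the $k$-th reduct of $\bar M$ relative to the preimage of that parameter.

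If $\eta=\rho_k(M)$, then $\sigma$ is $\Sigma_1^{(k)}$-preserving. If $\eta=\rho_k(M)$ or $k>0$, then $\sigma$ is $\Sigma_1$-preserving, so it preserves cardinals and $\bar M$ is a premouse.

**(F2)** Suppose in addition that $\rho_{k+1}(M)=\rho_\omega(M)$, and that $\operatorname{ran}\sigma$ contains $p(M)$ and its solidity witnesses. If $\sigma^{-1}(p(M))$ is a top segment of some good parameter of $\bar M$, then it is a top segment of $p(\bar M)$.

### Core models

Core models are usually constructed with Mitchell–Steel indexing. We use their Jensen-indexed presentations, which have the same universes [Fu]. The next two facts combine existence, generic invariance and weak covering.

**(C1)** [JS] Suppose there is no inner model with a Woodin cardinal. Then there is a proper class fine model $K$ such that, in every set generic extension, $\alpha^{+K}=\alpha^+$ for all singular cardinals $\alpha$.

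**(C2)** Let $\kappa$ be measurable. Suppose $M_n^\#(z)$ fails to exist for some $n<\omega$ and some bounded $z\subseteq\kappa$. Then for some bounded $x\subseteq\kappa$ there is a fine model $K=K(x)$ of height $\kappa$ with the following property. In every extension by a forcing of size $<\kappa$, we have $\alpha^{+K}=\alpha^+$ for all singular cardinals $\alpha\in(\sup x,\kappa)$.

This is the $K$-existence dichotomy at the least $n$ for which closure fails [St2, St3], together with weak covering [MSS, MiS]. See also [GSS, §3].

**(C3)** (Martin, Steel, Woodin; see [MaS, St1].) Let $\kappa$ be measurable, and suppose $M_n^\#(z)$ exists for all $n$ and all bounded $z\subseteq\kappa$. Then PD holds, and for each $n$ there is an inner model with $n$ Woodin cardinals. Moreover, $V[G]_{\omega+1}\prec V[G][G']_{\omega+1}$ for successive extensions by forcings of size $<\kappa$.

### Exact upper bounds

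For functions on a regular cardinal $\lambda$, the relations $<^*$, $\le^*$, $=^*$ mean that $<$, $\le$, $=$ hold at all large $i<\lambda$. An upper bound $\tau$ of a $<^*$-increasing sequence is *exact* if every $h<^*\tau$ is $<^*$ some member of the sequence. Exact upper bounds are least upper bounds, so they are unique modulo $=^*$.

**(S)** (Shelah; see [AM, Theorem 2.15].) Let $\lambda<\chi<\theta$ be regular, and let $\langle g_\xi:\xi<\theta\rangle$ be a $<^*$-increasing sequence of ordinal functions on $\lambda$. Suppose every unbounded subset of $\theta$ has a subset of order type $\chi$ along which the functions are strictly increasing at every point of one fixed tail of $\lambda$. Then the sequence has an exact upper bound $\tau$ with $\operatorname{cf}\tau(i)\ge\chi$ for all large $i$.

## 3. Two invariants of a collapsing level

Fix a fine model $K$, and let $\gamma$ be a limit cardinal of $K$. Call $\tau\in(\gamma,\gamma^{+K})$ a *local successor of $\gamma$* if $\tau$ is a limit of heights of levels with $\rho_\omega=\gamma$. The local successors form a club in $\gamma^{+K}$.

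For such a $\tau$, let $N_\tau$ be the least level of height $\ge\tau$ with $\rho_\omega=\gamma$. Write $M=N_\tau$. Let $k=k_\tau$ satisfy $\rho_{k+1}(M)=\gamma<\rho_k(M)$, and put $\rho=\rho_k(M)$ and $p=p_{k+1}(M)$. Then $\tau\le\rho$, and $\tau$ is the cardinal successor of $\gamma$ in $M$ and in $M^k$. Here the height of a structure counts as that successor if $\gamma$ is its largest cardinal. By soundness, $M^k=\operatorname{Hull}(M^k,\gamma\cup p)$.

**The theory $T_\tau$.** Put
$$T_\tau=\{(\varphi,s):\varphi\text{ is }\Sigma_1,\ s\in\gamma^{<\omega},\ M^k\models\varphi(s,p)\}.$$
This set determines $M^k$. So $\tau\mapsto T_\tau$ is injective on the local successors of $\gamma$.

For $\eta<\rho$, define $T_\tau^\eta$ in the same way over $M^k|\eta$. Let $Z_\eta$ be the set of those values of the canonical $\Sigma_1$ Skolem function, at arguments from $\gamma\cup p$, that are computed in $M^k|\eta$. Take both sets to be empty until $\gamma$ and $p$ appear. They increase continuously with $\eta$, with unions $T_\tau$ and $M^k$.

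By amenability, $Z_\eta$ belongs to $M^k$ and has size at most $\gamma$ there. Hence
$$t_\tau(\eta)=\sup(Z_\eta\cap\tau)$$
defines in $K$ a nondecreasing, continuous, cofinal map $t_\tau:\rho\to\tau$. In particular,
$$\operatorname{cf}^K(\rho)=\operatorname{cf}^K(\tau).\tag{1}$$

**The ordinal $b_\tau$.** For $r\subseteq p$ and $\beta<\gamma$, let $m_r(\beta)$ be the least ordinal $\ge\gamma$ in $\operatorname{Hull}(M^k,\beta\cup r)$, or $\infty$ if there is none. Each of the finitely many functions $m_r$ is nonincreasing. Let $b_\tau<\gamma$ be least such that all of them are constant on $[b_\tau,\gamma)$.

Both invariants are preserved by canonical functions. Let $\alpha$ be inaccessible in $K$. For $0<\xi<\alpha^{+K}$, fix a surjection $e_\xi:\alpha\to\xi$ in $K$, and put
$$f_\xi(\gamma)=\operatorname{otp}(e_\xi[\gamma])\qquad(\gamma<\alpha).$$
Put $f_0=0$.

**Lemma 1.** *Let $\xi$ be a local successor of $\alpha$. There are a level $P\prec K|\alpha^{+K}$ containing $\xi$, a surjection $e:\alpha\to P$ in $K$, and a club $D\subseteq\alpha$ in $K$ such that the following hold for all $\gamma\in D$, with $\bar\tau=f_\xi(\gamma)$.*

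1. *$e[\gamma]$ collapses to a level $P_\gamma$ of $K$, and $\bar\tau\in P_\gamma$.*
2. *$\bar\tau$ is a local successor of $\gamma$, $\ b_{\bar\tau}=b_\xi$, and $T_{\bar\tau}=\{(\varphi,s)\in T_\xi:s\in\gamma^{<\omega}\}$.*
3. *If $\operatorname{cf}^K(\xi)<\alpha$, then $\operatorname{cf}^K(\bar\tau)\le\operatorname{cf}^K(\xi)$.*

*Proof.* Choose $P$ of height $<\alpha^{+K}$ containing $\xi$ and $e_\xi$, and choose $e$. Take a level $N$ containing $P$ and $e$, with $\rho_\omega(N)=\alpha$.

In $K$ there is a club of limit cardinals $\gamma<\alpha$ for which some $X\prec N$ contains these objects and satisfies $X\cap\alpha=\gamma$. The collapse of $X$ is sound with projectum $\gamma$, so it is a level of $K$ by (K3). Also $X\cap P=e[\gamma]$ and $X\cap\xi=e_\xi[\gamma]$.

We obtain an elementary map $P_\gamma\to P$ with critical point $\gamma$, sending $\gamma$ to $\alpha$ and $\bar\tau$ to $\xi$. The level $P$ contains $N_\xi$ and computes $\operatorname{cf}^K(\xi)$ correctly. The assertions follow by elementarity. ∎

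Fix a large regular $\Omega$. Say that $Y\prec H_\Omega$ is *adapted* to a local successor $\tau$ of $\gamma$ if
$$\tau,\ K|\gamma^{+K}\in Y,\qquad \sup x+1\subseteq Y,\qquad |Y|<\operatorname{cf}\tau.$$
Then $\bar\tau=\sup(Y\cap\tau)$ is a local successor of $\gamma$ below $\tau$.

Following [SZ], call $N_\tau$ *pluripotent* if it is active, $k_\tau=0$, and its top extender has critical point below $\gamma$.

**Lemma 2.** *Suppose $M=N_\tau$ is not pluripotent and $Y$ is adapted to $\tau$. Let $\bar\tau=\sup(Y\cap\tau)$ and $\eta=\sup(Y\cap\rho)$. Then $T_{\bar\tau}=T_\tau^\eta$.*

*Proof.* Since $t_\tau\in Y$, we have $\eta<\rho$ and $t_\tau(\eta)=\bar\tau$. Put $Z=Z_\eta$. Then $Z\prec_{\Sigma_1}M^k|\eta$, and $Y\cap M^k\subseteq Z$ by elementarity. For each nonzero $\beta\in Y\cap\tau$, the set $Z$ contains a surjection $\gamma\to\beta$. Thus $Z\cap\tau=\bar\tau$.

Let $\sigma:\bar M\to M$ be given by (F1). It belongs to $K$, because it is defined from $M$ and $\eta$. Its range includes $Y\cap M$.

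We check that $\sigma$ preserves cardinals and that $\bar M$ is a premouse. By (F1), we may assume $k=0$. For each ordinal $\beta\in Y\cap M$, the set $Y\cap M$ contains a bijection between $\beta$ and $|\beta|^M$. So $M$ and its truncation at $\eta$ have the same cardinals below $\eta$, and $\sigma$ preserves cardinals. If $M$ is passive, nothing more is needed.

Suppose $M$ is active, with $F,\mu,j$ as in §2. By hypothesis $\mu\ge\gamma$. Let $\delta$ be $\mu^{+M}$ or $j(\mu)$. Then $\delta>\gamma$ is regular in $M$, so $Z_{\eta'}\cap\delta$ is bounded in $\delta$ for every $\eta'\in Y\cap\rho$. Hence
$$\sup(Z\cap\delta)=\sup(Y\cap\delta).\tag{2}$$

Apply (2) with $\delta=\mu^{+M}$. Each $y\in Z\cap\mathcal P(\mu)$ lies in $M|\theta$ for some $\theta\in Y\cap\mu^{+M}$. Since $F\restriction(M|\theta)\in Y\cap M\subseteq Z$, we get $F(y)\in Z$. Also, each $z\in Z$ lies in $j(M|\theta)$ for some such $\theta$. So $z=j(e)(c)$ for an enumeration $e\in Y\cap M$ of $M|\theta$ and some $c\in Z\cap j(\mu)$. Thus the top predicate of $\bar M$ is a total extender on $\bar M$, and $\bar M$ is the corresponding ultrapower.

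Now apply (2) with $\delta=j(\mu)$. If $\beta\in Z\cap(\mu,j(\mu))$, then the least ordinal $\beta'\ge\beta$ in $Y$ is below $j(\mu)$. By (K2) there are $f,c\in Y$ with $c<\beta'\le j(f)(c)$. Then $c<\beta\le j(f)(c)$. So $\bar M$ is a premouse of type A.

Return to arbitrary $k$. The collapse of $Z$ is generated by $\gamma\cup\sigma^{-1}(p)$, so $\rho_{k+1}(\bar M)\le\gamma$. On the other hand, $\bar M\in K$, and $\bar M$ contains every bounded subset of $\gamma$ in $K$. Hence $\rho_{k+1}(\bar M)=\rho_\omega(\bar M)=\gamma$.

The solidity witnesses for $p(M)$ are in $Y$. By (F2), $p(\bar M)=\sigma^{-1}(p(M))$, so $\bar M$ is sound. By (K3) it is a level of $K$. Its successor of $\gamma$ is $\bar\tau$. Therefore $\bar M=N_{\bar\tau}$, $k_{\bar\tau}=k$, and $T_{\bar\tau}=T_\tau^\eta$. ∎

In the pluripotent case, the second invariant bounds the critical point.

**Lemma 3.** *Suppose $M=N_\tau$ is pluripotent, with critical point $\mu$.*

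1. *$\operatorname{cf}\tau\le\mu^{+K}$.*
2. *If $Y$ is adapted to $\tau$, $\bar\tau=\sup(Y\cap\tau)$, and $\operatorname{cf}^K(\bar\tau)<\mu$, then $b_{\bar\tau}>\mu$.*

*Proof.* Let $F$ be the top extender and $j$ its ultrapower map. By (K2),
$$\mu^{+M}=\mu^{+K}<\gamma<\tau<j(\mu).$$

*Step 1: generating $M$.* Choose $q\in[\gamma,j(\mu))$ such that $\gamma$ and $p(M)$ both have the form $j(f)(q)$. Put
$$X=\{j(f)(s,q):f\in K|\mu^{+K},\ s\in\gamma^{<\omega}\}.$$
By Łoś's theorem, $X$ is elementary in $M$ without its top predicate. It includes $K|\gamma$, $p(M)$ and $\operatorname{ran}j$.

For $\theta\in(\mu,\mu^{+K})$, let $e$ enumerate $\mathcal P(\mu)\cap K|\theta$ in length $\mu$. Then
$$F\restriction(K|\theta)=\{(e(\beta),j(e)(\beta)):\beta<\mu\}\in X.$$
A true $\Sigma_1$ statement about $M$ is witnessed in some $j(K|\theta)$, using this fragment of $F$. So $X\prec_{\Sigma_1}M$, and soundness gives $X=M$.

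Let $X_\theta$ consist of the ordinals $j(f)(s,q)$ for which $f\in K|\theta$ takes values in $\mu$. Then $X_\theta\in M$, and it has size at most $\gamma$ there. So $t(\theta)=\sup(X_\theta\cap\tau)$ defines in $K$ a nondecreasing, continuous, cofinal map from $\mu^{+K}$ to $\tau$. This proves part 1.

*Step 2: a hull that meets $\tau$ in $\bar\tau$.* For part 2, take $q$ and $t$ in $Y$, and put $\theta=\sup(Y\cap\mu^{+K})$. Then $\theta$ is a local successor of $\mu$, $\ t(\theta)=\bar\tau$, and
$$\delta:=\operatorname{cf}^K(\theta)=\operatorname{cf}^K(\bar\tau)<\mu.$$
Put $Q=N_\theta$, $l=k_\theta$, $R=j(Q)$ and $r=p_{l+1}(R)$. Then $R$ is a level of $M$, hence of $K$, and $\rho_{l+1}(R)=\rho_\omega(R)=j(\mu)$. Since $Q$ is sound,
$$\operatorname{Hull}(R^l,\mu\cup r)=j[Q^l].\tag{3}$$

Let $Z=\operatorname{Hull}(R^l,\gamma\cup\{q\}\cup r)$. We claim that $Z\cap j(\mu)=X_\theta$. The inclusion $\supseteq$ follows from (3).

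For the converse, every ordinal in $Z\cap j(\mu)$ has the form $j(g)(s,q)$ with $s\in\gamma^{<\omega}$, where $g$ is a partial function from $\mu^{<\omega}\times\mu$ to $\mu$ that is $\Sigma_1$ over $Q^l$ in $p_{l+1}(Q)$. By equation (1), $\operatorname{cf}^K(\rho_l(Q))=\delta$. By bounding the witnesses, we can write $g=\bigcup_{\nu<\delta}g_\nu$ in $K$, with each $g_\nu$ in $Q^l$ and hence in $K|\theta$. As $\delta<\mu$, we have $j(g)=\bigcup_{\nu<\delta}j(g_\nu)$. This proves the claim.

Since $\gamma+1\subseteq Z$, the set $Z\cap\tau$ is a limit ordinal. By the claim, it equals $t(\theta)=\bar\tau$.

*Step 3: identifying $N_{\bar\tau}$.* By (F1), $Z$ gives a premouse $\bar R$ and a $\Sigma_1^{(l)}$-preserving map $\sigma:\bar R\to R$ in $K$. As in Lemma 2, $\rho_{l+1}(\bar R)=\rho_\omega(\bar R)=\gamma$. The parameter $\sigma^{-1}(p(R)\cup\{q\})$ is good.

All members of $p(R)$ are at least $j(\mu)$, hence above $q$. By (3), $\operatorname{ran}\sigma\supseteq j[Q]$, so the range contains the solidity witnesses for $p(R)$. By (F2), $\sigma^{-1}(p(R))$ is a top segment of $p(\bar R)$.

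By (K3), $\bar R$ is solid and its standard parameter is universal. So its core $N$ is sound, $\rho_{l+1}(N)=\gamma<\rho_l(N)$, and $\gamma^{+N}=\gamma^{+\bar R}=\bar\tau$. Composing $\sigma$ with the core map gives a $\Sigma_1^{(l)}$-preserving map $\sigma':N\to R$. This map is the identity on $\gamma$, and $\sigma'(\bar r)=r$ for some $\bar r\subseteq p_{l+1}(N)$. By (K3) again, $N=N_{\bar\tau}$, and $k_{\bar\tau}=l$.

*Step 4: the bound.* For each $\beta<\gamma$, the map $\sigma'$ sends $\operatorname{Hull}(N^l,\beta\cup\bar r)$ onto $\operatorname{Hull}(R^l,\beta\cup r)$. For $\beta=\mu$, the latter hull contains no ordinal in $[\gamma,j(\mu))$, by (3).

By (K2) and elementarity, $Y$ contains a function $f:\mu\to\mu$ from $K$ and an ordinal $c<\gamma$ with $\gamma\le j(f)(c)<j(\mu)$. Then $f\in K|\theta$. So for $\beta=\max(\mu,c+1)$ the hull does contain an ordinal in $[\gamma,j(\mu))$.

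Thus $m_{\bar r}(\beta)<m_{\bar r}(\mu)$, as computed for $N_{\bar\tau}$. Hence $b_{\bar\tau}>\mu$. ∎

## 4. The canonical functions are cofinal

**Theorem 4.** *Let $K$ be a fine model. Let $\alpha$ be a singular cardinal that is regular in $K$, with $\alpha^{+K}=\alpha^+$, and let $\lambda=\operatorname{cf}\alpha$. Let $\langle\gamma_i:i<\lambda\rangle$ be a sequence below $\alpha$ such that every club of $\alpha$ in $K$ contains $\gamma_i$ for all large $i$.*

*Then for every $h\in\prod_i\gamma_i^{+K}$ there is $\xi<\alpha^+$ such that $h(i)<f_\xi(\gamma_i)$ for all large $i$.*

*Proof.* The cardinal $\alpha$ is inaccessible in $K$. The $\gamma_i$ tend to $\alpha$, and we may assume that all of them are limit cardinals of $K$. Put $g_\xi(i)=f_\xi(\gamma_i)$.

If $\zeta<\xi<\alpha^+$, then for all large $i$,
$$\zeta\in e_\xi[\gamma_i]\quad\text{and}\quad g_\zeta(i)=\operatorname{otp}(e_\xi[\gamma_i]\cap\zeta),\tag{4}$$
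because the corresponding statements hold on a club in $K$. So the sequence $\langle g_\xi\rangle$ is $<^*$-increasing.

**An exact upper bound.** Let $\chi\in(\lambda,\alpha)$ be regular, and let $S\subseteq\alpha^+$ have order type $\chi$ and supremum $\xi$. For $\chi$ many $\zeta\in S$, statement (4) holds on one fixed tail of $\lambda$. On that tail, these $g_\zeta$ are pointwise strictly increasing.

So (S) applies for every such $\chi$. By uniqueness, there is an exact upper bound $\langle\tau_i:i<\lambda\rangle$ such that
$$\text{for each }\beta<\alpha,\quad\operatorname{cf}\tau_i>\beta\ \text{ for all large }i.\tag{5}$$
We may assume $\gamma_i<\tau_i\le\gamma_i^{+K}$. It suffices to show that
$$I=\{i:\tau_i<\gamma_i^{+K}\}$$
is bounded in $\lambda$. Suppose it is unbounded.

We first check that $\tau_i$ is a local successor of $\gamma_i$ for all large $i\in I$. Where it is not, let $d(i)<\tau_i$ bound the local successors of $\gamma_i$ below $\tau_i$. Put $d(i)=0$ elsewhere. By exactness, $d<^*g_\xi$ for some local successor $\xi$ of $\alpha$. By Lemma 1, for all large $i$ the ordinal $g_\xi(i)$ is a local successor strictly between $d(i)$ and $\tau_i$. So the exceptional $i$ are bounded.

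Shrink $I$ to an unbounded set on which every $\tau_i$ is a local successor, and on which either all or none of the levels $N_{\tau_i}$ are pluripotent. Fix a regular $\chi<\alpha$ above $\lambda$ and $\sup x$.

**Claim.** *For every $z\in H_\Omega$ there is $Y\prec H_\Omega$ with $z\in Y$, $\chi\subseteq Y$ and $|Y|=\chi$, such that:*

- *$\xi=\sup(Y\cap\alpha^+)$ is a local successor of $\alpha$, and $\operatorname{cf}^K(\xi)<\alpha$;*
- *for all large $i\in I$, $Y$ is adapted to $\tau_i$ and $\sup(Y\cap\tau_i)=g_\xi(i)$.*

*Proof of the Claim.* Let $Y$ be the union of an increasing chain $\langle Y_\nu:\nu<\chi\rangle$ of elementary submodels of size $\chi$, with $Y_\nu\in Y_{\nu+1}$. Arrange that $Y_0$ includes $\chi$ and contains $z$, $K|\alpha^+$, and the sequences $\langle\gamma_i\rangle$, $\langle\tau_i\rangle$, $\langle g_\zeta\rangle$.

By elementarity, $\xi$ is a local successor of $\alpha$. Since $\operatorname{cf}\xi=\chi\ne\operatorname{cf}\alpha$, we have $\operatorname{cf}^K(\xi)<\alpha$. Adaptedness follows from (5).

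Put
$$\xi_\nu=\sup(Y_\nu\cap\alpha^+),\qquad h_\nu(i)=\sup(Y_\nu\cap\tau_i),\qquad u_\nu(i)=\operatorname{otp}(e_\xi[\gamma_i]\cap\xi_\nu).$$
By (4), $u_\nu=^*g_{\xi_\nu}$. By (5), $h_\nu(i)<\tau_i$ for large $i$, so exactness applied inside $Y_{\nu+1}$ gives $h_\nu\le^*u_{\nu+1}$. Since $g_{\xi_\nu}\in Y_{\nu+1}$, we also have $u_\nu\le^*h_{\nu+1}$.

As $\chi>\lambda$, there is one tail of $\lambda$ on which both inequalities hold for unboundedly many $\nu$. Both $h_\nu(i)$ and $u_\nu(i)$ are nondecreasing in $\nu$. So on this tail,
$$\sup(Y\cap\tau_i)=\sup_\nu h_\nu(i)=\sup_\nu u_\nu(i)=g_\xi(i).$$
This proves the Claim.

**Case 1: every $N_{\tau_i}$ with $i\in I$ is pluripotent.** Let $\mu_i$ be its critical point. By (5) and Lemma 3(1), the $\mu_i$ tend to $\alpha$.

Take $Y$ and $\xi$ from the Claim. For all large $i\in I$, the ordinal $\mu_i$ exceeds both $b_\xi$ and $\operatorname{cf}^K(\xi)$. By Lemma 1, for all large $i\in I$,
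$$\operatorname{cf}^K(g_\xi(i))<\mu_i\quad\text{and}\quad b_{g_\xi(i)}=b_\xi<\mu_i.$$
Since $g_\xi(i)=\sup(Y\cap\tau_i)$, this contradicts Lemma 3(2).

**Case 2: no $N_{\tau_i}$ with $i\in I$ is pluripotent.** Put
$$T=\{v:v\in T_{\tau_i}\text{ for unboundedly many }i\in I\}.$$
Then $|T|\le\alpha$. For $v\in T$ and $i\in I$, let $w_v(i)$ be the least $\eta$ with $v\in T^\eta_{\tau_i}$, or $0$ if there is none.

By exactness and the regularity of $\alpha^+$, there is a single $\zeta<\alpha^+$ such that, for each $v\in T$,
$$t_{\tau_i}(w_v(i))<g_\zeta(i)<\tau_i\quad\text{for all large }i\in I.$$
For large $i\in I$, choose $w(i)$ with $t_{\tau_i}(w(i))\ge g_\zeta(i)$. Then for each $v\in T$ we have $w_v(i)<w(i)$ for all large $i\in I$.

Apply the Claim with $z=(T,w,K|\alpha^+)$ to obtain $Y$ and $\xi$. Since $w(i)\in Y$, Lemmas 1 and 2 give, for all large $i\in I$,
$$T_{\tau_i}^{w(i)}\ \subseteq\ T_{g_\xi(i)}=\{(\varphi,s)\in T_\xi:s\in\gamma_i^{<\omega}\}\ \subseteq\ T_{\tau_i}.$$
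The right inclusion gives $T_\xi\subseteq T$. The left inclusion and the choice of $w$ give $T\subseteq T_\xi$.

So $\xi$ is the unique local successor of $\alpha$ whose theory is $T$. Hence $\xi\in Y$, which contradicts $\xi=\sup(Y\cap\alpha^+)$. ∎

## 5. Reflecting regularity

The next lemma is a form of the pseudo-Prikry theorem of Gitik [Gi] and Džamonja and Shelah [DS]; see also [MaSi]. We include a short proof.

**Lemma 5.** *Let $\alpha$ be a singular cardinal of cofinality $\lambda$. Let $W$ be an inner model of ZFC in which $\alpha$ is regular and $2^\alpha=\alpha^+$, with $\alpha^{+W}=\alpha^+$. Then there is $\langle\gamma_i:i<\lambda\rangle$ such that every club of $\alpha$ in $W$ contains $\gamma_i$ for all large $i$.*

*Proof.* In $W$, take clubs $\langle D_\xi:\xi<\alpha^+\rangle$ that decrease and generate the club filter, both modulo bounded sets. Let $\langle\alpha_i:i<\lambda\rangle$ be increasing and cofinal in $\alpha$. The functions $s_\xi(i)=\sup(D_\xi\cap\alpha_i)$ are $\le^*$-decreasing in $\xi$.

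Suppose they are not eventually constant modulo $=^*$. Then the same holds below some $\xi$ of cofinality $\lambda^+$. Since $\operatorname{cf}\xi\neq\operatorname{cf}\alpha$, there is a cofinal $c\subseteq\xi$ in $W$ of order type $<\alpha$. By regularity of $\alpha$ in $W$, there is $\beta<\alpha$ such that the sets $D_\eta\setminus\beta$, for $\eta\in c\cup\{\xi\}$, decrease under inclusion.

For every $i$ with $\alpha_i>\min(D_\xi\setminus\beta)$, the map $\eta\mapsto s_\eta(i)$ is then nonincreasing on $c$. As $\operatorname{cf}\xi>\lambda$, all these maps are constant on one tail of $c$. This contradicts the choice of $\xi$.

Let $\xi_0$ be a point of stabilization, and put $\gamma_i=s_{\xi_0}(i)$. For each $\xi\ge\xi_0$ we have $\gamma_i=s_\xi(i)\in D_\xi$ for all large $i$. ∎

**Theorem 6.** *Let $K$ be a fine model. Let $C$ be a set of ordinals between $\sup x$ and the height of $K$ that is closed below its supremum. Suppose that each $\alpha\in C$ is, in some generic extension, a singular cardinal with $\alpha^+=\alpha^{+K}$. Then no member of $C$ is both regular and a limit point of $C$.*

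*Proof.* Call $\gamma\in C$ *locally regular* if it is a limit point of $C$ and no structure
$$L_\beta[a,C\cap\gamma],\qquad a\in\mathcal P(\gamma)\cap K,\quad\beta<\gamma^{+K},$$
contains a cofinal map into $\gamma$ from a smaller ordinal. This notion depends only on $K$ and $C$.

If the theorem fails, there is a least locally regular $\alpha$. Work in a generic extension in which $\alpha$ is a singular cardinal and $\alpha^+=\alpha^{+K}$.

Let $B\in K$ be a subset of $\alpha^+$ coding $K|\alpha^+$, and put $W=L[B,C\cap\alpha]$. By the usual hull argument, each subset of $\alpha$ in $W$ lies in $L_\beta[B\cap\xi,C\cap\alpha]$ for some $\beta,\xi<\alpha^+$. Each $B\cap\xi$ is coded by a subset of $\alpha$ in $K$. So in $W$, the cardinal $\alpha$ is regular and $2^\alpha=\alpha^+$. In particular, $\alpha$ is regular in $K$.

Take $\langle\gamma_i\rangle$ from Lemma 5. We may assume that each $\gamma_i$ is a cardinal of $K$ and a limit point of $C$. By minimality of $\alpha$, no $\gamma_i$ is locally regular. Choose $h(i)<\gamma_i^{+K}$ and $a_i\in K|h(i)$ such that
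$$L_{h(i)}[a_i,C\cap\gamma_i]\ \text{ contains a map singularizing }\gamma_i.\tag{6}$$
By Theorem 4, there is a local successor $\xi$ of $\alpha$ with $h(i)<f_\xi(\gamma_i)$ for all large $i$. Let $P,e,D$ be given by Lemma 1 for this $\xi$.

In $W$ there is a club of $\gamma\in D$ for which some $X\prec H_{\alpha^+}^W$ contains $P$, $e$ and $C\cap\alpha$, and satisfies $X\cap\alpha=\gamma$. For such an $X$ we have $X\cap P=e[\gamma]$. So the transitive collapse of $X$ is a model of $\mathrm{ZFC}^-$ that contains $P_\gamma$ and $C\cap\gamma$, and in which $\gamma$ is regular.

Take $\gamma=\gamma_i$ for a large $i$. Since $h(i)<f_\xi(\gamma_i)\in P_{\gamma_i}$, this model contains $h(i)$ and $a_i$. It therefore contains the structure in (6), a contradiction. ∎

## 6. Proofs of the main results

### Theorem A

Work in ZF. Fix a measure $U$ on $\kappa$. Since $\kappa$ is a regular non-Mahlo limit cardinal, there is a club $C\subseteq\kappa$ consisting of singular cardinals.

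Let $\mathcal H$ be the class of sets hereditarily definable from ordinals and the parameter $(U,C)$. It is a model of ZFC containing $C$ and $U\cap\mathcal H$. So $\kappa$ is measurable in $\mathcal H$, and
$$\text{unboundedly many limit points of }C\text{ below }\kappa\text{ are regular in }\mathcal H.\tag{7}$$

We use Vopěnka's theorem [Je, Theorem 15.46], whose proof does not need choice. The subsets of $\mathcal P(\alpha)$ definable from ordinals and $(U,C)$ form a Boolean algebra. It is definably isomorphic to a complete Boolean algebra $\mathbb B_\alpha$ of $\mathcal H$. Every $a\subseteq\alpha$ belongs to a $\mathbb B_\alpha$-generic extension of $\mathcal H$ contained in $V$.

For $\alpha\in C$, apply this to a set $a$ coding a short cofinal sequence. As $\alpha$ is a cardinal in $V$, it is a singular cardinal in the generic extension $\mathcal H[a]$.

**Part (1).** Suppose there is no inner model with a Woodin cardinal, and apply (C1) in $\mathcal H$. The hypotheses of Theorem 6 then hold in $\mathcal H$. This contradicts (7).

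**Part (2).** Suppose $\kappa$ is strongly regular. We first show:

$(*)$ For every $\alpha<\kappa$ and $a\subseteq\alpha$, the model $\mathcal H[a]$ is an extension of $\mathcal H$ by a forcing of size $<\kappa$.

An antichain of size $\kappa$ in $\mathbb B_\alpha$ would give $\kappa$ disjoint nonempty subsets of $\mathcal P(\alpha)$, and hence a surjection $\mathcal P(\alpha)\to\kappa$. So $\mathbb B_\alpha$ is $\kappa$-c.c. in $\mathcal H$.

Work in $\mathcal H$. Let $\dot a$ name $a$, and let $\mathbb B$ be the complete subalgebra generated by the values $\|\beta\in\dot a\|$ for $\beta<\alpha$. Then $\mathcal H[a]$ is a $\mathbb B$-generic extension. Every supremum in $\mathbb B$ is the supremum of a subset of size $<\kappa$, so $|\mathbb B|\le\kappa$.

Let $\pi$ be the ultrapower embedding given by $U\cap\mathcal H$. Then $\pi[\mathbb B]$ belongs to the ultrapower. By the same observation about suprema, it is a complete subalgebra of $\pi(\mathbb B)$. It contains all the generators, since $\alpha<\kappa$. So $\pi[\mathbb B]=\pi(\mathbb B)$, which implies $|\mathbb B|<\kappa$. This proves $(*)$.

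Now suppose that, in $\mathcal H$, $M_n^\#(z)$ fails to exist for some $n$ and some bounded $z\subseteq\kappa$. Take $K(x)$ from (C2). By $(*)$, the hypotheses of Theorem 6 hold in $\mathcal H$ for $C\setminus(\sup x+1)$. This again contradicts (7).

Hence (C3) applies in $\mathcal H$. It gives the required inner models, and it gives $\mathcal H\models\mathrm{PD}$.

To transfer PD to $V$, let $y,y'$ be reals. By $(*)$ and the intermediate model theorem, $\mathcal H[y\oplus y']$ is an extension of $\mathcal H[y]$ by a forcing of size $<\kappa$. By (C3), the structures $\mathcal H[y]_{\omega+1}$ therefore form a directed elementary system. Its union is $V_{\omega+1}$, so $\mathcal H_{\omega+1}\prec V_{\omega+1}$. PD is a first-order scheme over these structures, so it holds in $V$.

**The particular cases.** The least uncountable regular limit cardinal is non-Mahlo, since the uncountable limit cardinals below it form a club.

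Let $\kappa$ be the least inaccessible. For $\beta<\kappa$, let $\vartheta(\beta)$ be the supremum of the lengths of the prewellorderings of $V_\beta$. Each length is below $\kappa$, and the set of these prewellorderings belongs to $V_\kappa$. So $\vartheta(\beta)<\kappa$.

Suppose $\alpha<\kappa$ is uncountable, regular and closed under $\vartheta$. A cofinal map from an element of $V_\alpha$ into $\alpha$ would have range of order type $\alpha$. It would give $\vartheta(\beta)\ge\alpha$ for some $\beta<\alpha$. So $\alpha$ is inaccessible, contrary to the choice of $\kappa$. The closure points of $\vartheta$ above $\omega$ thus witness that $\kappa$ is non-Mahlo. ∎

### Theorem B

Let $\alpha$ be a non-Mahlo weakly inaccessible that becomes a singular cardinal in some generic extension. Let $C_0\subseteq\alpha$ be a club of singular cardinals. If there is no inner model with a Woodin cardinal, then (C1) and Theorem 6, applied to $C_0\cup\{\alpha\}$, contradict the regularity of $\alpha$.

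The converse is a standard application of Woodin's stationary tower [La]. Let $\delta$ be Woodin and let $\alpha$ be the least inaccessible. Force with $\mathbb P_{<\delta}$ below $S=\{\beta<\alpha:\operatorname{cf}\beta=\omega\}$. This gives an elementary $j:V\to M$ with critical point $\alpha$, where $\alpha\in j(S)$ and $M$ is closed under ${<}\delta$-sequences in $V[G]$. So $\alpha$ has cofinality $\omega$ in $V[G]$, and no bounded subset of $\alpha$ is added. ∎

### Corollary C

Fix $p\in\mathbb Q$, and push the given ultrafilter forward by the map
$$q\mapsto p\cup\bigl(q\setminus(\max p+1)\bigr).$$
The preimage of a dense open set contains a dense open set. So the resulting $\kappa$-complete ultrafilter contains all dense open sets and the set of extensions of $p$.

By [BGH, §3], the existence of such ultrafilters for all $p$ implies that a tree Prikry forcing on $\kappa$ adds a $\mathbb Q$-generic club $C$. As $\mathbb Q$ adds no ${<}\kappa$-sequences, $\kappa$ is a non-Mahlo inaccessible in $V[C]$. It is a singular cardinal in the tree Prikry extension, which is a generic extension of $V[C]$.

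If $V$ had no inner model with a Woodin cardinal, the model $K$ of (C1) would compute successors of singular cardinals in every set generic extension of $V[C]$. The proof of Theorem B, carried out in $V[C]$, would then give a contradiction. ∎
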